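\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\newtheorem*{Conj}{Conjecture}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\esp{\mathbb{E}}
\def\pb{\mathbb{P}}
\def\rl{\mathbb{R}}
\def\cG{\mathcal{G}}
\def\cC{\mathcal{C}}
\def\Ma{{\bf M}_\a}
\def\bL{{\bf L}}
\def\Un{{\bf 1}}
\def\bF{\bar F}
\def\bnu{\bar\nu}

\begin{document}

\title{On the unimodality and the log-concavity of inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the driftless subordinators whose L\'evy density $\nu$ is such that $\log\nu(e^v)$ is concave in $v$. They include the stable, tempered stable, truncated stable and Gamma subordinators. We show that their first passage times, over a fixed level or an independent log-concave level, are unimodal and log-concave beyond the mode. This is a counterpart in the time variable of the theorems of Wolfe and Yamazato, and it is false for general self-decomposable subordinators. When $\nu$ has infinite mass and a finite tail index $\a$, all these passage times are log-concave if and only if $\a\le 2/3$. We also prove that the fundamental solution on the line of the associated time-fractional heat equation is always log-concave.
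\end{abstract}

\maketitle

\section{Introduction}

Let $\{S_t,\, t\ge 0\}$ be a non-zero subordinator without drift or killing, with Laplace exponent
$$\Phi(\lambda)\; =\; -\log\esp[e^{-\lambda S_1}]\; =\; \int_0^\infty (1-e^{-\lambda y})\,\nu(y)\, dy,$$
and set $\bnu(y) = \int_y^\infty \nu$. The inverse subordinator is the family of first passage times
$$T_x\; =\; \inf\{t>0,\; S_t > x\},\qquad x>0.$$
These random variables appear as local times of Markov processes, as lifetimes in models of wear, and as the random clocks of anomalous diffusion. Their densities are rarely explicit. We refer to \cite{AST} for their smoothness and asymptotics, and to \cite{KV} and \cite{CD} for the tempered stable and the Gamma cases.

When $\Phi(\lambda)=\lambda^\a$ one has $T_x\stackrel{d}{=} x^\a\Ma$, where $\Ma$ is the Mittag-Leffler random variable, whose density is the Wright function $t\mapsto\phi(-\a,1-\a,-t)$. Ferreira and Simon \cite{FS} proved that $t\mapsto\phi(-\a,\b,-t)$ is unimodal on the half-line for all $\b\ge 0$, that it is log-concave for $\b\ge\a$, and that $\Ma$ is log-concave exactly when $\a\le\a_* = 0.771667\ldots$ Their tools are moments of Gamma type and the bell-shape of stable densities \cite{Kwas}. They depend on self-similarity, which turns a question about time into a question about space.

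In the space variable there is a general theory. If $y\nu(y)$ is non-increasing, that is if $S_1$ is self-decomposable, then $S_t$ is unimodal by a theorem of Wolfe \cite{Wolfe}, and its density is log-concave to the left of the mode by a theorem of Yamazato \cite{Yam}. Much less is known in the time variable. Passage times are unimodal for one-dimensional diffusions \cite{Ros}, and see \cite{LS} for hitting times of stable processes. For increasing processes, the literature on shock models gives conditions for an increasing failure rate \cite{EMP, SS, Bad}, a property which does not imply unimodality. The total positivity methods of \cite{EMP} also give a log-concave density when the jumps have a log-concave density, but this rules out both infinite activity and heavy tails. We know of no earlier unimodality criterion for $T_x$ which covers a general class of subordinators with infinite activity.

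The purpose of this paper is to give one. A function $g:(0,\infty)\to[0,\infty)$ is called {\em geometrically concave} if $v\mapsto g(e^v)$ is log-concave on $\rl$. For probability densities, this is the condition of Cuculescu and Theodorescu \cite{CT} for multiplicative strong unimodality. Our standing assumption is
\begin{equation}
\tag{H}
\nu\ \mbox{is geometrically concave.}
\end{equation}
It holds for the stable densities $y^{-1-\a}$ and for
$$y^{-1-\a}e^{-y^p},\qquad y^{-1-\a}\Un_{(0,1)}(y),\qquad y^{-1-\a}(1+y)^{-p},\qquad\quad \a\in[0,1),\; p>0,$$
hence for the tempered stable, inverse Gaussian, Gamma, truncated stable and Dickman subordinators. It also holds for the compound Poisson processes with Gamma, Weibull, log-normal or Pareto jumps. By a {\em log-concave level} we mean a positive random variable $\xi$, independent of $S$, which is constant or has a log-concave density.

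\begin{TheoA}
Assume {\em (H)}. For every log-concave level $\xi$, the random variable $T_\xi$ has a density $h$ such that $e^{ct}h(t)$ is unimodal for all $c\ge 0$. In particular, there exists $m\ge 0$ such that $h$ is non-decreasing on $(0,m)$, and non-increasing and log-concave on $(m,\infty)$.
\end{TheoA}

When $\nu$ has infinite mass, (H) implies self-decomposability. The latter is not enough for Theorem A, which fails for certain sums of two independent stable subordinators: see Paragraph \ref{Counter}. The proof goes through an analogous result for the number of renewals of a renewal process, and it uses no explicit formula.

We next ask when the whole density is log-concave. Under (H) the tail index
$$\a\; =\; -\lim_{y\to\infty}\frac{\log (y\nu(y))}{\log y}\;\in\;(0,\infty]$$
exists by concavity. When it is finite, it turns out to be the only thing that matters.

\begin{TheoB}
Assume {\em (H)}, and suppose that $\nu$ has infinite mass and a finite tail index $\a$. Then $T_\xi$ has a log-concave density for every log-concave level $\xi$ if and only if $\a\le 2/3$.
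\end{TheoB}

In the stable case this says that the map $\xi\mapsto\xi^\a\,\Ma$ preserves log-concavity if and only if $\a\le 2/3$. For $\a=1/2$ the preservation follows from a theorem of Yu \cite{Yu} on normal mixtures. Thus the log-concavity of $\Ma$ belongs for $\a\le 2/3$ to a general phenomenon, whereas for $\a\in(2/3,\a_*]$ it can be destroyed by adding an exponential random variable to the level. Whether $\a_*$ is the general threshold for {\em constant} levels is a question which we do not settle, and which is stated at the end of the paper.

Our third result is about the time-fractional heat equation
\begin{equation}
\label{Heat}
\frac{\partial}{\partial t}\int_0^t \bnu(t-s)\,\big(u(s,x)-u(0,x)\big)\, ds\; =\; \frac{\partial^2 u}{\partial x^2}(t,x),\qquad t>0,\; x\in\rl.
\end{equation}
When $\nu$ has infinite mass, its fundamental solution is
\begin{equation}
\label{Fund}
Z_t(x)\; =\; \esp\big[\gamma_{T_t}(x)\big],\qquad\mbox{where}\quad \gamma_s(x)\, =\, \frac{e^{-x^2/4s}}{\sqrt{4\pi s}}\,;
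\end{equation}
see \cite{Koch, Chen}. Here no restriction on the tail index is needed.

\begin{TheoC}
Assume {\em (H)}. For every $t>0$, the function $Z_t$ is log-concave on $\rl$.
\end{TheoC}

By the theorems of Ibragimov \cite{Ibra} and Pr\'ekopa \cite{Pre}, the solution $Z_t*u(0,\cdot)$ of \eqref{Heat} is therefore unimodal, resp. log-concave, as soon as the initial density is. Theorem C is not a consequence of Yu's theorem, since $T_t$ need not be log-concave.

Finally, the method also gives log-concavity for the most common subordinators with light tails, among which the Gamma and the inverse Gaussian subordinators.

\begin{TheoD}
Let $\nu(y) = y^{-1-\a}e^{-y}$ with $\a\in[0,1/2]$. Then $T_\xi$ has a log-concave density for every log-concave level $\xi$.
\end{TheoD}

The four theorems are proved in the next four sections. In the last section we discuss the role of (H), we show that transition densities are unimodal in time, which gives back two results of \cite{FS} on the Wright function, and we mention an application to generalized entropies.

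\section{Proof of Theorem A}

Functions on $(0,\infty)$ are extended by zero to $\rl$. Such a function is {\em unimodal} if, up to a null set, it is non-decreasing on $(0,m)$ and non-increasing on $(m,\infty)$ for some $m\in[0,\infty]$. It has {\em sign $(+,-)$} if it is a.e. non-negative on $(0,m)$ and a.e. non-positive on $(m,\infty)$ for some $m\in[0,\infty]$. We use the same words for sequences.

Let $\cG$ be the set of geometrically concave functions which are integrable near zero and not a.e. zero, and let $\cC$ be the set of finite convolutions $g_1*\cdots*g_n$ of elements of $\cG$. Both sets are stable under multiplication by $e^{-cy}$ for $c\ge 0$. If $g\in\cG$ is integrable then $y\mapsto\int_y^\infty g$ belongs to $\cG$, because the tail of the log-concave function $e^vg(e^v)$ is log-concave.

\subsection{Two lemmas in the space variable}

The first lemma is a variation on Efron's monotonicity theorem \cite{Efron}, in which log-concavity is replaced by the one-sided property of \cite{Yam}.

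\begin{Lemm}
\label{Comp}
Let $a, R$ be non-negative functions on $(0,\infty)$ such that $e^{-cy}R(y)$ is unimodal for all $c\ge 0$, and set $u = a*R$. Suppose that $x_1<x_2$ and $0<u(x_1)\le u(x_2)<\infty$. Then
$$\frac{(\chi a)*R\,(x_1)}{u(x_1)}\;\le\;\frac{(\chi a)*R\,(x_2)}{u(x_2)}$$
for every non-decreasing function $\chi$ which is bounded from below.
\end{Lemm}

\begin{proof}
Set $\delta = x_2-x_1$, define $c\ge 0$ by $u(x_2) = e^{c\delta}u(x_1)$, and let $m$ be a mode of $R_c(z) = e^{-cz}R(z)$. With $z = x_1-y$ we have
$$D(y)\; =\;\frac{R(x_2-y)}{u(x_2)}-\frac{R(x_1-y)}{u(x_1)}\; =\;\frac{e^{cz}}{u(x_1)}\,\big(R_c(z+\delta)-R_c(z)\big).$$
The last bracket is non-negative for $z<m-\delta$, non-increasing on $(m-\delta,m)$ and non-positive for $z>m$. Hence $-D$ has sign $(+,-)$. Since $\int aD = 0$, we get $\int_s^\infty aD\ge 0$ for all $s$, and the inequality follows.
\end{proof}

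The second lemma is in the spirit of Wolfe's theorem. It serves here as a tool, and we claim no priority for it. We say that $g\in\cG$ is {\em regular} if $\log g(e^v)$ is finite and Lipschitz on $\rl$.

\begin{Lemm}
\label{Space}
Every $u\in\cC$ is unimodal. If $u$ is a convolution of at least two regular functions and is non-decreasing, then $xu'(x)/u(x)$ is non-increasing on $(0,\infty)$.
\end{Lemm}

\begin{proof}
We use induction on the number $n$ of factors of $u = g_1*\cdots*g_n$, the case $n=1$ being clear. Let $n\ge 2$ and suppose first that the $g_j$ are regular. The functions $\eta_j(y) = yg_j'(y)/g_j(y)$, defined with right derivatives, are bounded and non-increasing. Write
$$u(x)\; =\; x^{n-1}\int_\Delta g_1(xs_1)\cdots g_n(xs_n)\, ds_1\ldots ds_{n-1},$$
where $\Delta=\{s_j>0,\ \sum s_j = 1\}$. The ratios $g_j(xs)/g_j(x's)$ are bounded uniformly in $s$ when $x,x'$ stay in a compact subset of $(0,\infty)$. By dominated convergence $u$ is finite, positive and $C^1$ on $(0,\infty)$, and
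\begin{equation}
\label{Elas}
\frac{xu'(x)}{u(x)}\; =\; n-1\, +\,\sum_{j=1}^n\frac{(\eta_jg_j)*R_j\,(x)}{u(x)},
\end{equation}
where $R_j$ is the convolution of the $g_i$ with $i\neq j$. By the induction hypothesis, $e^{-cy}R_j(y)$ is unimodal for all $c\ge 0$. Lemma \ref{Comp} with $\chi = -\eta_j$ then yields
\begin{equation}
\label{Impl}
x_1<x_2\ \mbox{ and }\ u(x_1)\le u(x_2)\quad\Longrightarrow\quad\frac{x_2u'(x_2)}{u(x_2)}\,\le\,\frac{x_1u'(x_1)}{u(x_1)}\cdot
\end{equation}
This proves the second assertion. If $u$ were not unimodal, there would be a segment on which $u$ attains its minimum at an interior point $x_1$ and is larger at both ends. Then $u'(x_1)=0$, and the segment would contain some $x_2>x_1$ with $u'(x_2)>0$. This contradicts \eqref{Impl}.

In general, let $g\in\cG$ and $\psi(v)=\log g(e^v)$. Since $g$ is integrable near zero, $\psi$ has an affine majorant with slope greater than $-1$. For $M$ large, the functions $\psi_M(v) = \sup_{v'}(\psi(v')-M|v-v'|)$ are concave, Lipschitz, bounded by this majorant, and they decrease to $\psi$ a.e. Hence $g$ is a limit in $L^1_{\rm loc}[0,\infty)$ of regular functions. Convolution is continuous for this convergence, and unimodality is preserved by it.
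\end{proof}

\subsection{Renewal processes}

We call {\em weight} a non-negative log-concave function on $\rl$ with compact support. The next lemma, a standard variation-diminishing argument \cite{Karl}, is what carries information from space to time.

\begin{Lemm}
\label{Prop}
Let $w$ be a weight and let $V\in L^1_{\rm loc}[0,\infty)$ have sign $(+,-)$. If $\int wV>0$, then $\int w\,(V*f)\ge 0$ for every probability density $f$ on $(0,\infty)$.
\end{Lemm}

\begin{proof}
It suffices to show that $W(a) = \int w(x+a)V(x)\,dx\ge 0$ for all $a\ge 0$. Let $m$ be the point where $V$ changes sign. The claim is obvious if $w$ vanishes on $(m,\infty)$. Otherwise, since $W(0)>0$, the function $w$ takes positive values on both sides of $m$, so that $w(m)>0$. By log-concavity, $w(x+a)w(m)-w(x)w(m+a)$ is non-negative for $x\le m$ and non-positive for $x\ge m$. Multiplying by $V(x)$ and integrating gives $w(m)W(a)\ge w(m+a)W(0)\ge 0$.
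\end{proof}

\begin{Propo}
\label{Ren1}
Let $f$ be a probability density and $g$ a function on $(0,\infty)$. Let $q\in\rl$ be such that $e^{-qy}f(y)$ and $e^{-qy}g(y)$ belong to $\cG$ and $r = \int e^{-qy}f(y)\,dy<\infty$. For a weight $w$, set
$$p_n\; =\;\int w\,(g*f^{*n}),\qquad n\ge 0.$$
Then the sequence $\{r^{-n}p_n\}$ is unimodal. In particular, if $f,g\in\cG$ then $\{r^{-n}p_n\}$ is unimodal for every $r\in(0,1]$.
\end{Propo}

\begin{proof}
Let $\bF_q\in\cG$ be the tail of the probability density $f_q(y) = r^{-1}e^{-qy}f(y)$, and set
$$v_n(x)\, =\, e^{-qx}\,g*f^{*n}(x),\qquad V_n\, =\, r\,g*f^{*n}-g*f^{*(n+1)}.$$
Then
$$e^{-qx}\,V_n\; =\; r\,(v_n-f_q*v_n)\; =\; r\,(\bF_q*v_n)'\qquad\mbox{a.e.}$$
Since $\bF_q*v_n\in\cC$, Lemma \ref{Space} shows that $V_n$ has sign $(+,-)$. Now $\int wV_n = rp_n-p_{n+1}$ and $V_{n+k} = V_n*f^{*k}$. By Lemma \ref{Prop}, if $p_{n+1}<rp_n$ then $p_{n+k+1}\le rp_{n+k}$ for all $k\ge 1$, as required. The last assertion is obtained by letting $q$ run over $[0,\infty)$.
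\end{proof}

We record that if $p_n\ge 0$ and $\{r^{-n}p_n\}$ is unimodal for all $r\in(0,1]$, then
\begin{equation}
\label{After}
p_n<p_{n-1}\quad\Longrightarrow\quad p_{n-1}\,p_{n+1}\,\le\, p_n^2.
\end{equation}
Indeed, one has $p_{n+1}\le rp_n$ for every $r\in(p_n/p_{n-1},1)$.

Let now $f\in\cG$ be a probability density with tail $\bF$, and let $N(x)$ be the number of renewals in $(0,x]$ when the waiting times have density $f$. The function
$$P_n(x)\; =\;\pb[N(x)=n]\; =\;\bF*f^{*n}(x)$$
is bounded and continuous on $(0,\infty)$, and every log-concave level is a limit in law of levels whose density is a weight. Hence Proposition \ref{Ren1} with $g=\bF$ shows that for every log-concave level $\xi$,
\begin{equation}
\label{Count}
\{r^{-n}\,\pb[N(\xi)=n],\ n\ge 0\}\quad\mbox{is unimodal for all } r\in(0,1].
\end{equation}

\subsection{End of the proof}
\label{End}

Suppose first that $\kappa=\int\nu$ is finite, and take $f=\nu/\kappa$ and $p_n=\pb[N(\xi)=n]$. Then $T_\xi$ is the time of the $(N(\xi)+1)$-th jump of $S$, and it has density
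\begin{equation}
\label{Pois}
h(t)\; =\;\kappa\, e^{-\kappa t}\sum_{n\ge 0}p_n\,\frac{(\kappa t)^n}{n!}\cdot
\end{equation}
With $r = 1-c/\kappa$, we obtain
\begin{equation}
\label{Desc}
h'(t)+c\,h(t)\; =\;\kappa^2e^{-\kappa t}\sum_{n\ge 0}\,(p_{n+1}-rp_n)\,\frac{(\kappa t)^n}{n!}\cdot
\end{equation}
For $c\ge 0$ the coefficients have sign $(+,-)$, by \eqref{Count} if $r>0$ and trivially otherwise. A power series with such coefficients has constant sign or becomes non-increasing after division by a suitable power of $t$. It therefore has sign $(+,-)$, and $e^{ct}h(t)$ is unimodal.

Suppose next that $\nu$ has infinite mass. Then $y\nu(y)$ is non-increasing, since otherwise (H) would give $y\nu(y)=O(y^\delta)$ at zero for some $\delta>0$. In particular $\nu$ is non-increasing, and since $\log(e^v+\eps)$ is convex, the function $\nu(y+\eps)$ is geometrically concave for every $\eps>0$. It is the L\'evy density of the compound Poisson process
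\begin{equation}
\label{Approx}
S^\eps_t\; =\;\sum_{s\le t}\,(\Delta S_s-\eps)_+.
\end{equation}
As $\eps\downarrow 0$ we have $S^\eps_t\uparrow S_t$, so that the corresponding passage times satisfy $T^\eps_\xi\downarrow T_\xi$ a.s. By the first case, $t\mapsto\esp[e^{cT^\eps_\xi};\,T^\eps_\xi\le t]$ is convex and then concave, and this property passes to the limit. Moreover $T_\xi$ has no atom. Indeed $T_x>0$ a.s., and $\pb[T_x=t]\le\pb[S_t=x]=0$ for $t,x>0$, because the law of $S_t$ is continuous when the L\'evy measure is infinite (Theorem 27.4 in \cite{Sat}). It follows that $T_\xi$ has a density $h$ such that $e^{ct}h(t)$ is unimodal for all $c\ge 0$.

Finally, let $m$ be a mode of $h$, and take $h$ left-continuous on $(m,\infty)$. Given $m<t_1<t_2$ with $h(t_2)>0$, choose $c\ge 0$ such that $e^{ct}h(t)$ has the same value at $t_1$ and $t_2$. By unimodality it is not smaller than this value on $[t_1,t_2]$. This means that $h$ is log-concave on $(m,\infty)$.
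\qed

\section{Proof of Theorem B}

\subsection{The if part}

We begin again with renewal processes.

\begin{Propo}
\label{Ren2}
Let $f\in\cG$ be a probability density such that $y^{2/3}\bF(y)$ is non-decreasing and the failure rate $f/\bF$ is non-increasing. Then the sequence $p_n=\pb[N(\xi)=n]$ is positive and log-concave for every log-concave level $\xi$.
\end{Propo}

In view of \eqref{After}, only the increasing part of the sequence is at stake. We will see that this part is even concave.

\begin{Lemm}
\label{Key}
Under the assumptions of Proposition \ref{Ren2}, for every $n\ge 1$ there exists $m\in[0,\infty]$ such that $P_n\ge P_{n+1}$ on $(0,m)$, whereas
$$P_n\,\le\, P_{n+1}\qquad\mbox{and}\qquad P_{n-1}+P_{n+1}\,\le\, 2P_n\qquad\mbox{on } (m,\infty).$$
\end{Lemm}

\begin{proof}
The assumptions imply that $\bF$ and $f$ are positive on $(0,\infty)$. Set $\varrho=f/\bF$ and $\iota(y)=y\varrho(y)$. The function $\iota$ is at most $2/3$, and it is non-decreasing because $\bF\in\cG$. Hence the slopes of $\log\bF(e^v)$ lie in $[-2/3,0]$ and those of $\log\varrho(e^v)$ lie in $[-1,0]$, so that $\bF$ and $f$ are regular. Introduce the elements of $\cC$
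$$G_k\; =\;\bF*P_k\qquad\mbox{and}\qquad H_k\; =\;\bF*G_k\; =\; G_0*P_k,\qquad k\ge 0.$$
Since $(\bF*v)' = v-f*v$, we have
$$G_n'\; =\; P_n-P_{n+1}\qquad\mbox{and}\qquad H_{n-1}''\; =\; P_{n-1}-2P_n+P_{n+1}.$$
Let $m$ be a mode of $G_n$, which exists by Lemma \ref{Space}. We must show that $H_{n-1}$ is concave on $(m,\infty)$.

Formula \eqref{Elas} applied to $H_0=\bF*\bF*\bF$ gives
$$\frac{xH_0'(x)}{H_0(x)}\;\ge\; 2\,-\,3\times\frac23\; =\; 0,$$
and this is the place where the exponent $2/3$ is needed. Hence all the functions $H_k=H_0*f^{*k}$ are non-decreasing, and Lemma \ref{Space} shows that
\begin{equation}
\label{HGC}
\frac{xH_k'(x)}{H_k(x)}\quad\mbox{is non-negative and non-increasing.}
\end{equation}
In particular $H_{n-1}$ is log-concave, so that
$$\frac{H_n(x)}{H_{n-1}(x)}\; =\;\int_0^\infty\frac{H_{n-1}(x-y)}{H_{n-1}(x)}\, f(y)\, dy$$
is non-decreasing. The function $\chi(x)=x\bF(x)/G_0(x)$ is non-decreasing as well. Indeed,
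$$\frac{1}{\chi(x)}\; =\;\int_0^1\frac{\bF(xs)\,\bF(x(1-s))}{\bF(x)}\, ds$$
and the logarithmic derivative in $x$ of the integrand is $\varrho(x)-s\varrho(xs)-(1-s)\varrho(x(1-s))\le 0$.

Multiplication by $x$ is a derivation for the convolution product. Applied to $G_n=\bF*\bF*f^{*n}$, this gives
$$xG_n\; =\; 2\,(y\bF)*P_n\, +\, n\,(yf)*G_{n-1}.$$
Since $y\bF=\chi G_0$ and $yf=\iota\bF$, we obtain
$$\frac{xG_n}{H_{n-1}}\; =\; 2\;\frac{(\chi G_0)*P_n}{G_0*P_n}\times\frac{H_n}{H_{n-1}}\; +\; n\;\frac{(\iota\bF)*G_{n-1}}{\bF*G_{n-1}}\cdot$$
The functions $P_n$ and $G_{n-1}$ belong to $\cC$, and the denominators $G_0*P_n=H_n$ and $\bF*G_{n-1}=H_{n-1}$ are non-decreasing. By Lemmas \ref{Comp} and \ref{Space}, the first and the third fractions on the right-hand side are non-decreasing, and we have seen that the second one is too. Therefore $xG_n/H_{n-1}$ is non-decreasing on $(0,\infty)$. Since $G_n$ is non-increasing on $(m,\infty)$, so is $H_{n-1}(x)/x$. Together with \eqref{HGC}, this shows that
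$$H_{n-1}'(x)\; =\;\frac{xH_{n-1}'(x)}{H_{n-1}(x)}\times\frac{H_{n-1}(x)}{x}$$
is non-increasing on $(m,\infty)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Ren2}]
Positivity is clear since $P_n>0$ on $(0,\infty)$. By approximation we may suppose that the density $w$ of $\xi$ is a weight. Fix $n\ge 1$. The inequality $p_{n-1}p_{n+1}\le p_n^2$ holds by \eqref{After} if $p_n<p_{n-1}$, and it is trivial if $p_n\ge\max(p_{n-1},p_{n+1})$. Suppose then that $p_n<p_{n+1}$, and let $m$ be given by Lemma \ref{Key}. The continuous function
$$b\;\mapsto\;\int_0^b w\,(P_n-P_{n+1})$$
is non-negative for $b\le m$ and negative for $b$ large, so that it vanishes at some finite $b\ge m$. Set $\tilde p_k=\int_0^b wP_k$. These numbers are either all zero or all positive, they satisfy \eqref{After} because $w\Un_{(-\infty,b]}$ is a weight, and $\tilde p_n=\tilde p_{n+1}$. This forces $\tilde p_{n-1}\le\tilde p_n$. By Lemma \ref{Key},
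$$p_{n-1}-2p_n+p_{n+1}\; =\;(\tilde p_{n-1}-\tilde p_n)\, +\,\int_b^\infty w\,(P_{n-1}-2P_n+P_{n+1})\;\le\; 0,$$
and the arithmetic-geometric mean inequality finishes the proof.
\end{proof}

Let now $\nu$ be as in Theorem B, with $\a\le 2/3$. By (H) and Paragraph \ref{End}, the slopes of $\log\nu(e^v)$ lie in $[-5/3,-1]$. The lower bound gives $\bnu(y)\ge\frac32\,y\nu(y)$, so that the slopes of $\log\bnu(e^v)$ are at least $-2/3$. The upper bound then shows that $\nu/\bnu$ is decreasing. Consequently, the jump density $f(y)=\nu(y+\eps)/\bnu(\eps)$ of the process \eqref{Approx} has a decreasing failure rate and satisfies $yf(y)\le\frac23\bF(y)$, and Proposition \ref{Ren2} applies. The coefficients in \eqref{Desc} now have sign $(+,-)$ for every $c\in\rl$, and the last argument of Paragraph \ref{End} shows that $T^\eps_\xi$ has a log-concave density. Since a non-degenerate weak limit of log-concave laws is log-concave, the same is true of $T_\xi$.

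\subsection{The only if part}

Suppose first that $\a\in(2/3,1]$, and that $T_\xi$ is log-concave for every log-concave level. The function $h(t,y)=\esp[\bnu(y-S_t);\,S_t<y]$ satisfies
\begin{equation}
\label{Lap}
\int_0^\infty e^{-\lambda y}\,h(t,y)\,dy\; =\;\frac{\Phi(\lambda)}{\lambda}\,e^{-t\Phi(\lambda)}.
\end{equation}
Comparing Laplace transforms shows that $\pb[T_y>t]=\pb[S_t\le y]=\int_t^\infty h(s,y)\,ds$ for a.e. $y$. Take $\xi=a+\bL/q$, where $a,q>0$ and $\bL$ is a standard exponential random variable. By \eqref{Lap}, the density of $T_\xi$ is proportional to
$$M_q\,e^{-t\Phi(q)}\,-\,v_q(t,a),\qquad\mbox{where}\quad M_q=\frac{\Phi(q)}{q}\quad\mbox{and}\quad v_q(t,a)=\int_0^ae^{-qy}h(t,y)\,dy.$$
Here $v_q(t,a)$ is the expectation of a bounded continuous function of $S_t$, hence is continuous in $t\ge 0$. By assumption, the function
$$t\;\mapsto\; M_q\log\big(1-M_q^{-1}e^{t\Phi(q)}\,v_q(t,a)\big)$$
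is concave on $[0,\infty)$. Since $\a\le 1$ the function $y^2\nu(y)$ is non-decreasing, so that $M_q\to\esp[S_1]=\infty$ as $q\to 0$. In the limit we find that $t\mapsto v_0(t,a)$ is convex for every $a>0$. The function $a\mapsto v_0(0,a)-2v_0(1,a)+v_0(2,a)$ is therefore non-negative, and its Laplace transform
$$\lambda^{-2}\,\Phi(\lambda)\,\big(1-e^{-\Phi(\lambda)}\big)^2$$
is positive and non-increasing. But this transform is at most $\lambda^{-2}\Phi(\lambda)^3$, which tends to zero as $\lambda\to 0$ because $\Phi(\lambda)=O(\lambda^\theta)$ for every $\theta\in(2/3,\a)$. This is a contradiction.

Suppose next that $\a\in(1,\infty)$. We show that $T_x$ is not log-concave for $x$ large. Fix $p\in(1,\min(\a,2))$ and set $\mu=\esp[S_1]$. Since $\esp[S_1^p]<\infty$, the Marcinkiewicz-Zygmund law of large numbers gives $S_t=\mu t+o(t^{1/p})$ a.s. With
$$J_x(t)\, =\,\pb[T_x\le t]\, =\,\pb[S_t>x]\qquad\mbox{and}\qquad t_\pm\, =\,\mu^{-1}x\pm x^{1/p},$$
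we deduce that $J_x(t_-)\le J_x(t_+)/2$ for $x$ large. If $T_x$ had a log-concave density then $J_x$ would be log-concave, whence
$$J_x(1)\;\le\; 2^{-(t_--1)/(t_+-t_-)}\;\le\;\exp(-c\,x^{1-1/p})$$
for some $c>0$. This is impossible for $x$ large, since $J_x(1)\ge 1-e^{-\bnu(x)}\ge c'x^{-\a}$ for some $c'>0$.
\qed

\begin{Rem}
If $S=S^{(1)}\circ S^{(2)}$ with independent subordinators as above, then $T_\xi$ has the law of the passage time of $S^{(2)}$ over the level $T^{(1)}_\xi$. The preservation of log-concavity in Theorems B and D is therefore stable under subordination.
\end{Rem}

\section{Proof of Theorem C}

We use the total positivity of the Gaussian kernel, as in \cite{Yu}. The point is that only the tilts $e^{cs}h(s)$ with $c\ge 0$ of the mixing density come into play, and these are the ones controlled by Theorem A.

Fix $t>0$ and write $Z=Z_t$. By \eqref{Approx} and the stability of log-concavity under weak limits, we may suppose that $\nu$ has finite mass. The density $h$ of $T_t$ is then given by \eqref{Pois}, so that $h$ and $h'$ are bounded and integrable. The function $Z$ is even, continuous and positive, with $Z'<0$ on $(0,\infty)$. Since $\partial_x^2\gamma_s=\partial_s\gamma_s$, an integration by parts in \eqref{Fund} gives, for $x,c>0$,
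$$c^2Z(x)-Z''(x)\; =\;\int_0^\infty\gamma_s(x)\,\big(h'(s)+c^2h(s)\big)\,ds.$$
By Theorem A the bracket has sign $(+,-)$. If it changes sign at $s_0\in(0,\infty)$, then the integral multiplied by $e^{x^2/4s_0}$ is non-increasing in $x$. In all cases $c^2Z-Z''$ has sign $(+,-)$. The function
$$\Theta(x)\; =\; e^{-cx}\,\big(Z'(x)+cZ(x)\big)$$
has derivative $e^{-cx}(Z''-c^2Z)$, so that it is first non-increasing and then non-decreasing. It also tends to zero at infinity. Hence $\Theta(x_1)<0$ implies $\Theta\le 0$ on $[x_1,\infty)$. In other words, if $-Z'/Z$ exceeds $c$ at some point, then it remains at least $c$ afterwards. As $c>0$ is arbitrary, the positive function $-Z'/Z$ is non-decreasing on $(0,\infty)$. Since $Z$ is even, it is log-concave on $\rl$.
\qed

\section{Proof of Theorem D}

Multiplying $\nu$ by a constant only rescales $T_\xi$. Besides, $\pb[T_\xi>t]=\pb[S_t\le\xi]$, so that the law of $T_\xi$ passes to the limit along the approximations below. Since $\a^{-1}((1+\lambda)^\a-1)\to\log(1+\lambda)$ as $\a\to 0$, we may suppose that $\a\in(0,1/2]$ and $\Phi(\lambda)=(1+\lambda)^\a-1$.

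For $\eps>0$, let $f_0$ be the probability density with Laplace transform $\hat f_0(\lambda)=(1+\eps\lambda^\a)^{-1}$. Up to a dilation, it is given by the classical formula
$$\frac{\sin\pi\a}{\pi}\int_0^\infty\frac{e^{-sy}\,ds}{s^\a+2\cos\pi\a+s^{-\a}}\cdot$$
Thus $f_0$ is decreasing. Since $\cos\pi\a\ge 0$, the integrand is log-concave in $(\log s,\log y)$, and Pr\'ekopa's theorem on marginals \cite{Pre} gives $f_0\in\cG$. The compound Poisson process with L\'evy density $\eps^{-1}e^{-y}f_0(y)$ has Laplace exponent $\eps^{-1}(\hat f_0(1)-\hat f_0(1+\lambda))$, which tends to $\Phi(\lambda)$ as $\eps\to 0$. Its jump density is $f(y)=\rho\,e^{-y}f_0(y)$ with $\rho=1+\eps$. As in the proof of Theorem B, it is enough to show that $p_n=\int w\,(\bF*f^{*n})$ is a log-concave sequence for every weight $w$.

By Pr\'ekopa's theorem again, in the same variables, the function
$$g(y)\; =\; e^y\bF(y)\; =\;\rho\int_0^\infty e^{-s}f_0(y+s)\,ds$$
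belongs to $\cG$. Proposition \ref{Ren1} can therefore be applied to $f$ and $\bF$ with any $q\ge -1$, and $\{r^{-n}p_n\}$ is unimodal for all $r\in(0,\rho]$. It follows that \eqref{After} holds for the bounded sequence
$$Q_n\; =\;\rho^{-n}p_n\; =\;\int w_1\,(g*f_0^{*n}),$$
where $w_1(y)=e^{-y}w(y)$ is a weight. It remains to prove that $Q_n<Q_{n+1}$ implies $Q_{n-1}+Q_{n+1}\le 2Q_n$. We have
$$Q_{n-1}-2Q_n+Q_{n+1}\; =\;\int w_1K_n',$$
where $K_n$ has Laplace transform
$$\lambda^{-1}(1-\hat f_0)^2\,\hat f_0^{\,n-1}\,\hat g\; =\;\eps^2\,\lambda^{2\a-1}\,\hat f_0^{\,n+1}\,\hat g.$$
The factor $\lambda^{2\a-1}$ equals one or is the transform of $y^{-2\a}/\Gamma(1-2\a)\in\cG$. Hence $K_n\in\cC$, and $K_n'$ has sign $(+,-)$ by Lemma \ref{Space}. Since $K_{n+k}'=K_n'*f_0^{*k}$, Lemma \ref{Prop} shows that if the second difference of $Q$ is positive at $n$, then it is non-negative at all later indices. If in addition $Q_n<Q_{n+1}$, the sequence $Q$ is unbounded, which is absurd.
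\qed

\section{Further remarks}

\subsection{On the assumption (H)}
\label{Counter}

The subordinator with exponent $\Phi(\lambda)=\lambda^a+\lambda^b$, where $0<a<b<1$, is self-decomposable and has a completely monotone L\'evy density. As $a\to 0$ and $b\to 1$ one has $e^{-t\Phi(\lambda)}\to e^{-t}e^{-t\lambda}$, so that $T_x$ converges in law to $\min(\bL,x)$. This limit has a decreasing density on $(0,x)$ and an atom at $x$, and it is not unimodal. Hence $T_x$ is not unimodal when $a$ is small and $b$ is close to one. The same argument with $b=1$ shows that one cannot allow a drift in Theorem A.

Theorem C fails for these two-term equations as well. If $T_t$ is replaced by $\min(\bL,t)$ in \eqref{Fund}, one finds
$$Z(x)\; =\;\frac12\,e^{-|x|}+d(x),\qquad\mbox{where}\quad d(x)\, =\, -\int_t^\infty e^{-s}\,\partial_s\gamma_s(x)\,ds.$$
Here $d(0)>0$, $d'(0)=0$ and $d''(0)=O(d(0)/t)$ as $t\to\infty$. Hence $ZZ''>Z'^2$ at $0+$ for $t$ large, and this limit is not log-concave.

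\subsection{Transition densities and the Wright function}

The function $g$ in Proposition \ref{Ren1} need not be the tail of $f$. This gives the following.

\begin{Propo}
\label{Trans}
Assume {\em (H)}, and let $g$ be an element of $\cG$ or the Dirac mass at zero. Suppose that for all $t>0$, the convolution of $g$ with the law of $S_t$ has a continuous density $u(t,\cdot)$ on $(0,\infty)$. Then for every $x>0$, the function $t\mapsto u(t,x)$ is unimodal and log-concave beyond its mode.
\end{Propo}

\begin{proof}
Let $g\in\cG$, let $w$ be a continuous weight, and set $U(t)=\esp\int w(y+S_t)g(y)\,dy$. If $\nu$ has finite mass $\kappa$, then $\kappa U$ is given by \eqref{Pois} with the sequence $\{p_n\}$ of Proposition \ref{Ren1}, so that $e^{ct}U(t)$ is quasi-concave for all $c\ge 0$. Quasi-concavity is preserved by pointwise limits. We can thus let successively $\eps\to 0$ in \eqref{Approx}, $g$ tend to the Dirac mass at zero if needed, and $w$ tend to the Dirac mass at $x$. We conclude as in Paragraph \ref{End}.
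\end{proof}

When $g$ is the Dirac mass, $u$ is the transition density of $S$. When $\Phi(\lambda)=\lambda^\a$ and $g$ has Laplace transform $\lambda^{-\b}$ with $\b\ge 0$, one has $u(t,1)=\phi(-\a,\b,-t)$. Proposition \ref{Trans} then gives the unimodality of these Wright functions, and their log-concavity for $\b\ge\a$ since they decrease in this case. These are Theorem A and Theorem D (b) (ii) of \cite{FS}.

\subsection{Generalized entropies}

The function $\mathcal{E}(\lambda)=\esp[e^{-\lambda T_x}]$ plays for $S$ the role of the Mittag-Leffler function $E_\a(-\lambda x^\a)$. A non-negative log-concave random variable $X$ satisfies $\esp[X^2]\le 2\,\esp[X]^2$, see \cite{KPB}. Applied to the exponential tilts of $T_x$, this shows that $1/\mathcal{E}$ is convex on $(0,\infty)$ whenever $T_x$ is log-concave. Equivalently, $p\mapsto p\,\mathcal{E}^{-1}(p)$ is concave on $(0,1]$. The construction of generalized entropies in \cite{FS} therefore extends, after the same kind of affine correction, to the subordinators of Theorem B with $\a\le 2/3$ and to those of Theorem D.

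\subsection{A conjecture}

For $\a\in(2/3,1]$, the proof of the only if part of Theorem B needs random levels, and the stable case shows that this cannot be avoided when $\a\le\a_*$. Under (H) with $\a<1$, the tail $\bnu$ is regularly varying and $\Phi(1/x)\,T_x$ converges in law to $\Ma$ as $x\to\infty$. By \cite{FS}, the passage times over large constant levels are hence not log-concave for $\a\in(\a_*,1)$. This leaves the range $2/3<\a\le\a_*$, for which we propose the following.

\begin{Conj}
Assume {\em (H)}, and suppose that $\nu$ has infinite mass and tail index $\a\le\a_*$. Then $T_x$ has a log-concave density for every $x>0$.
\end{Conj}

The argument of Lemma \ref{Key} does not apply in this range, since the functions $H_k$ are then no longer monotone.

\end{document}
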